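# A Short Proof of the Risk Bound for Matrix Completion with Exponential Family Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix completion asks for an estimate of a matrix from noisy observations of a few of its entries. For exponential family noise and a general sampling scheme, Lafond (2015) bounded the Frobenius risk of the nuclear norm penalized likelihood estimator. His proof combines peeling, a concentration inequality for empirical processes, symmetrization and the contraction principle. We replace these four steps by a rescaling and one elementary induction on the sample. The general risk bound then has a short proof from first principles, and the explicit rate needs only the Golden–Thompson inequality in addition. The same argument removes the residual term of order $\sqrt{\log(d)/n}$ and makes the tuning constant numerical. Finally, we show that a factor $\gamma^2$, missing from one term of the published statements, has to be restored.

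## 1. Introduction

Matrix completion is the task of estimating a large matrix when only a few entries are seen, and those with noise. The observations are often ratings, counts or binary answers, which makes an exponential family a natural noise model.

Let $\bar X$ be an $m_1\times m_2$ matrix with entries in $[-\gamma,\gamma]$. We draw $n$ positions at random, and at each one we observe a variable whose natural parameter is the corresponding entry of $\bar X$. The main result of Lafond (2015, Theorems 5 and 6) concerns the likelihood estimator $\hat X$ penalized by the nuclear norm. Apart from a residual term, it gives with high probability

$$
\frac{\|\hat X-\bar X\|_{\sigma,2}^2}{m_1m_2}=\mathcal O\left(\frac{(m_1+m_2)\operatorname{rk}(\bar X)\log(m_1+m_2)}{n}\right),
$$

where $\|\cdot\|_{\sigma,2}$ is the Frobenius norm. This rate is minimax optimal up to the logarithm.

The difficulty is restricted strong convexity: an error that is small on the sampled entries must be shown to be small on average over all entries. Following Negahban and Wainwright (2012) and Klopp (2014), Lafond cuts the set of possible errors into shells. On each shell he applies the concentration inequality of Massart (2000), then symmetrization, then the contraction principle of Ledoux and Talagrand (1991). Two matrix Bernstein bounds give the explicit rate.

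The later proofs that we know keep this architecture. Hamidi and Bayati (2022) sharpen the use of Massart's inequality in Klopp's argument. Liu and Weng (2024) remove the residual term for additive noise by a different peeling, taken from Wainwright (2019). Under further assumptions they also remove the logarithm. In learning theory it is well known that peeling can be avoided by rescaling a star-shaped class (Bartlett et al., 2005; Mendelson, 2014), but that route still uses concentration, symmetrization and contraction.

We borrow the rescaling and dispense with all three of these theorems. In their place we prove one inequality, Lemma 7, which bounds the Laplace transform of the smallest empirical norm over a set of matrices. Its proof is an induction that uses two scalar facts: $y\mapsto y^2$ is $2$-Lipschitz on $[-1,1]$, and $e^{-y}\le 1-y/2$ on $[0,1]$. It is about as long as the usual proof of the contraction principle alone.

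The induction has two antecedents. Its potential is modelled on the conditional Rademacher complexity used in online learning by Rakhlin et al. (2012); see also Cesa-Bianchi and Shamir (2011). Its comparison of two maximizers comes from proofs of the contraction principle, such as that of Meir and Zhang (2003). What we add is the choice of the two maximizers, one computed with the current observation and one without it. The comparison then bounds exactly the quantity that appears in the exponential moment. We have not seen this argument elsewhere. The two auxiliary results, Lemmas 6 and 8, follow standard lines and are proved in full.

Section 2.1 describes the model and Section 2.2 states the upper bounds. Section 2.3 shows that their dependence on $\gamma$ is a necessary correction to the published statements. The theorems are proved in Section 3 and the three lemmas in the Appendix. Lafond's results for a second estimator and his minimax lower bound are independent of the above, and we do not revisit them.

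### Notation

We write $[n]=\{1,\dots,n\}$ and

$$
d=m_1+m_2,\qquad M=\max(m_1,m_2),\qquad m=\min(m_1,m_2).
$$

For $A\in\mathbb R^{m_1\times m_2}$, the entry at position $\omega\in[m_1]\times[m_2]$ is $A(\omega)$, and $\|A\|_\infty=\max_\omega|A(\omega)|$. The nuclear, Frobenius and operator norms are $\|A\|_{\sigma,1}$, $\|A\|_{\sigma,2}$ and $\|A\|_{\sigma,\infty}$. With $\langle A|B\rangle=\operatorname{tr}(A^\top B)$, *duality* refers to the inequality $|\langle A|B\rangle|\le\|A\|_{\sigma,\infty}\|B\|_{\sigma,1}$. The semidefinite order is denoted by $\preceq$.

## 2. Main results

### 2.1. Model Specification

The unknown matrix $\bar X\in\mathbb R^{m_1\times m_2}$ has rank $r$. The data are i.i.d. pairs $(\omega_i,Y_i)_{i=1}^n$. The position $\omega_i$ has law $\Pi=(\pi_{k,l})$ on $[m_1]\times[m_2]$. Given $\omega_i$, the variable $Y_i$ has law $\operatorname{Exp}_{h,G}(\bar X(\omega_i))$, where $\operatorname{Exp}_{h,G}(x)$ has density

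$$
y\mapsto h(y)\exp\big(xy-G(x)\big).
$$

This law has mean $G'(x)$ and variance $G''(x)$.

The sampling defines an empirical seminorm and its population counterpart:

$$
\|A\|_n^2=\frac1n\sum_{i=1}^nA(\omega_i)^2,\qquad \|A\|_\Pi^2=\sum_{k,l}\pi_{k,l}A(k,l)^2 .
$$

Let $E_i$ be the matrix with a one at position $\omega_i$ and zeros elsewhere. Let $(\varepsilon_i)_{i=1}^n$ be independent uniform signs, independent of the data, and set

$$
\Sigma_R=\frac1n\sum_{i=1}^n\varepsilon_iE_i .
$$

### 2.2. General Matrix Completion

Up to a term that does not depend on $X$, the normalized negative log-likelihood is

$$
\Phi_Y(X)=\frac1n\sum_{i=1}^n\big(G(X(\omega_i))-X(\omega_i)Y_i\big).
$$

Given $\gamma,\lambda>0$, the estimator is any

$$
\hat X\in\operatorname*{arg\,min}_{\|X\|_\infty\le\gamma}\ \Phi_Y(X)+\lambda\|X\|_{\sigma,1}.
$$

All our assumptions are those of Lafond (2015). The first theorem uses two of them.

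**H1.** $G$ is twice differentiable on $[-\gamma,\gamma]$, and $\underline\sigma_\gamma^2\le G''\le\bar\sigma_\gamma^2$ there, for some $\underline\sigma_\gamma,\bar\sigma_\gamma>0$.

**H2.** For some $\mu\ge1$, every position satisfies $\pi_{k,l}\ge 1/(\mu m_1m_2)$.

**Theorem 1.** *Suppose that H1 and H2 hold and that $\|\bar X\|_\infty\le\gamma$. There is an event of probability at least $1-d^{-1}$ on which, for every $\lambda\ge2\|\nabla\Phi_Y(\bar X)\|_{\sigma,\infty}$,*

$$
\frac{\|\hat X-\bar X\|_{\sigma,2}^2}{m_1m_2}\le C\mu^2\max\left(m_1m_2\,r\left(\frac{\lambda^2}{\underline\sigma_\gamma^4}+\gamma^2\big(\mathbb E\|\Sigma_R\|_{\sigma,\infty}\big)^2\right),\ \frac{\gamma^2}{\mu}\,\frac{\log d}{n}\right).
$$

*One may take $C=160^2$.*

The proof is in Section 3.1.

An explicit rate requires control of the row and column marginals $R_k=\sum_l\pi_{k,l}$ and $C_l=\sum_k\pi_{k,l}$, and of the tails of the noise.

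**H3.** For some $\nu\ge1$, all the $R_k$ and $C_l$ are at most $\nu/m$.

**H4.** For some $\delta_\gamma>0$, we have $\mathbb E\exp(|Y-G'(x)|/\delta_\gamma)\le e$ whenever $|x|\le\gamma$ and $Y\sim\operatorname{Exp}_{h,G}(x)$.

**Theorem 2.** *Suppose that H1–H4 hold, that $\|\bar X\|_\infty\le\gamma$, and that*

$$
n\ge\frac{2m\log d}{\nu}\max\left(\frac{\delta_\gamma^2}{\bar\sigma_\gamma^2}\log^2\frac{\delta_\gamma\sqrt m}{\underline\sigma_\gamma},\ \frac19\right). \tag{1}
$$

*Let $\lambda=2c\,\bar\sigma_\gamma\sqrt{2\nu\log(d)/(mn)}$ with $c\ge9$. Then, with probability at least $1-2d^{-1}$,*

$$
\frac{\|\hat X-\bar X\|_{\sigma,2}^2}{m_1m_2}\le 50\,C\mu^2\left(\frac{c^2\bar\sigma_\gamma^2}{\underline\sigma_\gamma^4}+\gamma^2\right)\frac{\nu rM\log d}{n}.
$$

The proof is in Section 3.2.

**Remark 3.** Theorems 1 and 2 correspond to Theorems 5 and 6 of Lafond (2015). Our failure probabilities are smaller by $d^{-1}$, and the statements differ in three other ways.

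1. Both of his bounds contain the residual term $(\gamma^2/\mu)\sqrt{\log(d)/n}$ in the maximum. Theorem 2 has no residual term. The one in Theorem 1 is no larger than his when $n\ge\log d$. When $n<\log d$, his form of the bound is trivial, since the left-hand side never exceeds $4\gamma^2$.
2. His tuning constant $c_\gamma$ may depend on $\delta_\gamma$. Here one can take $c_\gamma=9$.
3. He prints $1$ instead of $\gamma^2$ in the first term of each bound. For $\gamma\le1$, our theorems imply his statements exactly as printed. For $\gamma>1$, they imply them with the leading constant multiplied by $\gamma^2$. The next section shows that this change cannot be avoided.

### 2.3. Lower Bound

The factor $\gamma^2$ is present in the bound of Klopp (2014, Theorem 7) for additive noise. It is lost in Appendix B of Lafond (2015), where the contraction principle is applied to $y\mapsto y^2$ on $[-2\gamma,2\gamma]$ without the Lipschitz constant $4\gamma$.

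**Proposition 4.** *Let $m_1=m_2=m$ be even and $n=m^2/2$. Let the sampling be uniform, with $Y_i|\omega_i\sim\mathcal N(\bar X(\omega_i),1)$. For every $\gamma>0$ and every estimator $\tilde X$, there is $\bar X\in\{-\gamma,\gamma\}^{m\times m}$ such that*

$$
\mathbb P_{\bar X}\left(\frac{\|\tilde X-\bar X\|_{\sigma,2}^2}{m^2}\ge\frac{\gamma^2}2\right)\ge\frac12 .
$$

The proof is in Section 3.3.

**Remark 5.** In this model one can take $\underline\sigma_\gamma=\bar\sigma_\gamma=\mu=\nu=1$ and $\delta_\gamma=2$ for all $\gamma$. Suppose that one of the two printed bounds held with a numerical constant $C'$. Fix $m$ so large that (1) holds, $3/d<1/2$ and $C'\sqrt{\log(d)/n}<1/2$.

For Lafond's Theorem 6, use the value of $\lambda$ it prescribes. For his Theorem 5, use the value in Theorem 2 with $c=9$, which is admissible with probability at least $1-d^{-1}$ by Section 3.2. Neither value depends on $\gamma$. The first term of the printed bound therefore stays bounded as $\gamma\to\infty$, and for large $\gamma$ the whole bound is below $\gamma^2/2$. It would hold with probability at least $1-3/d>1/2$, contradicting Proposition 4. The same reasoning shows that no factor $o(\gamma^2)$ would suffice.

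## 3. Proofs of main results

### 3.1. Proof of Theorem 1

We use Lemmas 6 and 7, stated at the end of this subsection. Put $\Delta=\hat X-\bar X$ and $\rho=5\sqrt{\mu m_1m_2r}$. By H2,

$$
\|\Delta\|_{\sigma,2}^2\le\mu m_1m_2\|\Delta\|_\Pi^2. \tag{2}
$$

The objective at $\hat X$ is at most its value at $\bar X$. Applying Taylor's formula with H1 to the likelihood, and Lemma 6 to the penalty, we get

$$
0\ge\langle\nabla\Phi_Y(\bar X)|\Delta\rangle+\frac{\underline\sigma_\gamma^2}2\|\Delta\|_n^2+\lambda\|\Delta\|_{\sigma,1}-\frac52\lambda\sqrt r\,\|\Delta\|_{\sigma,2}.
$$

By duality and the condition on $\lambda$, the first term is at least $-\frac\lambda2\|\Delta\|_{\sigma,1}$. With (2), this gives

$$
\underline\sigma_\gamma^2\|\Delta\|_n^2+\lambda\|\Delta\|_{\sigma,1}\le\lambda\rho\|\Delta\|_\Pi. \tag{3}
$$

Now define a deterministic radius and a deterministic compact set:

$$
t=\max\left(16\rho\,\mathbb E\|\Sigma_R\|_{\sigma,\infty},\ \sqrt{\frac{8\log d}n}\right),\qquad
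\mathcal T=\big\{A:\ \|A\|_\infty\le1,\ \|A\|_\Pi=t,\ \|A\|_{\sigma,1}\le\rho t\big\}.
$$

Let $\mathcal E$ be the event that $\|A\|_n^2\ge t^2/4$ for all $A\in\mathcal T$. It is certain if $\mathcal T$ is empty. Otherwise, duality gives

$$
\mathbb E\max_{A\in\mathcal T}\langle\Sigma_R|A\rangle\le\rho t\,\mathbb E\|\Sigma_R\|_{\sigma,\infty}\le \frac{t^2}{16},
$$

so Markov's inequality and Lemma 7 yield

$$
\mathbb P(\mathcal E^c)\le\exp\left(\frac{nt^2}4-\frac{nt^2}2+\frac{nt^2}8\right)=e^{-nt^2/8}\le\frac1d .
$$

Work on $\mathcal E$ and suppose that $\|\Delta\|_\Pi>2\gamma t$. We have $\|\Delta\|_\infty\le2\gamma$, and (3) gives $\|\Delta\|_{\sigma,1}\le\rho\|\Delta\|_\Pi$. Hence $t\Delta/\|\Delta\|_\Pi\in\mathcal T$, and so $\|\Delta\|_n^2\ge\|\Delta\|_\Pi^2/4$. Inserting this in (3) gives $\|\Delta\|_\Pi\le4\lambda\rho/\underline\sigma_\gamma^2$.

Thus $\|\Delta\|_\Pi\le\max(4\lambda\rho/\underline\sigma_\gamma^2,\,2\gamma t)$ on $\mathcal E$. By (2),

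$$
\frac{\|\Delta\|_{\sigma,2}^2}{m_1m_2}\le\mu\max\left(\frac{16\lambda^2\rho^2}{\underline\sigma_\gamma^4},\ 1024\,\gamma^2\rho^2\big(\mathbb E\|\Sigma_R\|_{\sigma,\infty}\big)^2,\ \frac{32\gamma^2\log d}n\right).
$$

Since $\rho^2=25\mu m_1m_2r$, the theorem follows. ∎

**Lemma 6.** *If $X$ has rank $r$, then for every $\Delta$,*

$$
\|X+\Delta\|_{\sigma,1}\ge\|X\|_{\sigma,1}+\|\Delta\|_{\sigma,1}-\tfrac52\sqrt r\,\|\Delta\|_{\sigma,2}.
$$

**Lemma 7.** *Let $t>0$, and let $\mathcal T$ be a nonempty compact set of matrices satisfying $\|A\|_\infty\le1$ and $\|A\|_\Pi\ge t$. Then*

$$
\mathbb E\exp\Big(-n\min_{A\in\mathcal T}\|A\|_n^2\Big)\le\exp\Big(-\frac{nt^2}2+2n\,\mathbb E\max_{A\in\mathcal T}\langle\Sigma_R|A\rangle\Big).
$$

These lemmas are proved in Appendices A and B.

### 3.2. Proof of Theorem 2

Both random matrices in Theorem 1 are handled by Lemma 8 below. Set

$$
\kappa=\sqrt{\frac{2\nu\log d}{mn}},\qquad \tau=\sqrt{\frac{2m\log d}{\nu n}}. \tag{4}
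$$

Condition (1) gives $\tau\le3$. Since $\delta_\gamma/\bar\sigma_\gamma\le\delta_\gamma\sqrt m/\underline\sigma_\gamma$, it also gives $\tau a\log a\le1$ for $a=\delta_\gamma/\bar\sigma_\gamma$.

**Control of $\mathbb E\|\Sigma_R\|_{\sigma,\infty}$.** Lemma 8 with $\xi_i=\varepsilon_i$ and $a=1$ gives $\mathbb E\|\Sigma_R\|_{\sigma,\infty}\le5\kappa$.

**Control of $\|\nabla\Phi_Y(\bar X)\|_{\sigma,\infty}$.** We have

$$
\nabla\Phi_Y(\bar X)=\frac{\bar\sigma_\gamma}n\sum_{i=1}^n\xi_iE_i,\qquad \xi_i=\frac{G'(\bar X(\omega_i))-Y_i}{\bar\sigma_\gamma}.
$$

By H1 and H4, Lemma 8 applies with $a=\delta_\gamma/\bar\sigma_\gamma$. Hence $2\|\nabla\Phi_Y(\bar X)\|_{\sigma,\infty}\le18\bar\sigma_\gamma\kappa\le\lambda$ with probability at least $1-d^{-1}$.

Intersect this event with that of Theorem 1. If $r=0$, then (3) gives $\hat X=\bar X$. If $r\ge1$, the identity $m_1m_2\kappa^2=2\nu M\log(d)/n$ shows that both terms in the maximum of Theorem 1 are at most

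$$
50\left(\frac{c^2\bar\sigma_\gamma^2}{\underline\sigma_\gamma^4}+\gamma^2\right)\frac{\nu rM\log d}n .
$$

This proves the theorem. ∎

**Lemma 8.** *Assume H3, and let $\kappa,\tau$ be as in (4). Let $(\omega_i,\xi_i)_{i=1}^n$ be i.i.d. pairs such that, for some $a>0$,*

$$
\mathbb E[\xi_i|\omega_i]=0,\qquad\mathbb E[\xi_i^2|\omega_i]\le1,\qquad\mathbb E\big[e^{|\xi_i|/a}\big|\omega_i\big]\le e .
$$

*If $\tau\le3$ and $\tau a\log a\le1$, then $Z=\|n^{-1}\sum_i\xi_iE_i\|_{\sigma,\infty}$ satisfies $\mathbb EZ\le5\kappa$ and $\mathbb P(Z>9\kappa)\le d^{-1}$.*

This lemma is proved in Appendix C.

### 3.3. Proof of Proposition 4

Draw $\bar X$ uniformly from $\{-\gamma,\gamma\}^{m\times m}$. At least $m^2/2$ positions are not sampled. Given the data, the signs at these positions are independent and uniform.

Pair each configuration of these signs with its opposite. Since $(y-\gamma)^2+(y+\gamma)^2\ge2\gamma^2$ for all $y$, at least one member of each pair gives a squared error of at least $\gamma^2m^2/2$ on the unsampled positions. The event in the statement therefore has probability at least $1/2$ on average over $\bar X$, and hence for some $\bar X$. ∎

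## Appendix A. Proof of Lemma 6

We use the standard decomposition of Recht et al. (2010). Let $P$ and $Q$ be the orthogonal projections onto the column and row spaces of $X$, and let $\Delta'=(I-P)\Delta(I-Q)$. The matrix $\Delta-\Delta'=P\Delta+(I-P)\Delta Q$ has rank at most $2r$ and is orthogonal to $\Delta'$. Hence

$$
\|\Delta-\Delta'\|_{\sigma,1}\le\sqrt{2r}\,\|\Delta\|_{\sigma,2}.
$$

For a matrix $A$ with compact singular value decomposition $UDV^\top$, write $\operatorname{sgn}A=UV^\top$, with $\operatorname{sgn}0=0$. The matrices $X$ and $\Delta'$ have orthogonal column spaces and orthogonal row spaces, so $\operatorname{sgn}X+\operatorname{sgn}\Delta'$ has operator norm at most one. Pairing it with $X+\Delta$, and using $\|\operatorname{sgn}X\|_{\sigma,2}=\sqrt r$, gives

$$
\begin{aligned}
\|X+\Delta\|_{\sigma,1}&\ge\|X\|_{\sigma,1}+\langle\operatorname{sgn}X|\Delta\rangle+\|\Delta'\|_{\sigma,1}\\
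&\ge\|X\|_{\sigma,1}+\|\Delta\|_{\sigma,1}-(1+\sqrt2)\sqrt r\,\|\Delta\|_{\sigma,2}.
\end{aligned}
$$

Finally, $1+\sqrt2\le5/2$. ∎

## Appendix B. Proof of Lemma 7

All maxima are over $A\in\mathcal T$. The variables $(\omega_i,\varepsilon_i)$ take finitely many values, so no question of measurability arises. Write $\mathbb E_j$ for expectation given $\omega_1,\dots,\omega_j$, and set

$$
V_j=\mathbb E_j\max\Big(-\sum_{i\le j}A(\omega_i)^2+2\sum_{i>j}\varepsilon_iA(\omega_i)\Big),\qquad 0\le j\le n.
$$

Then $V_0=2n\,\mathbb E\max\langle\Sigma_R|A\rangle$ and $V_n=-n\min\|A\|_n^2$. By induction, it suffices to prove that

$$
\mathbb E_{j-1}e^{V_j}\le e^{V_{j-1}-t^2/2}\qquad\text{for all } j\in[n]. \tag{5}
$$

Fix $j$ and leave out the $j$-th term:

$$
f(A)=-\sum_{i<j}A(\omega_i)^2+2\sum_{i>j}\varepsilon_iA(\omega_i),\qquad W=\mathbb E_{j-1}\max f=\mathbb E_j\max f .
$$

The two expressions for $W$ agree because $f$ does not involve $\omega_j$.

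We have $V_j=\mathbb E_j\max\big(f(A)-A(\omega_j)^2\big)$, so $0\le W-V_j\le1$. Using $e^{-y}\le1-y/2$ on $[0,1]$, and then $1-z\le e^{-z}$, we get

$$
\mathbb E_{j-1}e^{V_j}\le e^W\Big(1-\frac{W-\mathbb E_{j-1}V_j}2\Big)\le\exp\Big(\frac{W+\mathbb E_{j-1}V_j}2\Big). \tag{6}
$$

To bound the last exponent, let $B$ be a maximizer of $f$, selected as a function of $f$ alone. Let $B'$ be a maximizer of $f(A)-A(\omega_j)^2$. Their entries lie in $[-1,1]$, so

$$
\begin{aligned}
f(B)+\big(f(B')-B'(\omega_j)^2\big)+B(\omega_j)^2
&\le f(B)+f(B')+2\,|B(\omega_j)-B'(\omega_j)|\\
&\le\max\big(f(A)+2A(\omega_j)\big)+\max\big(f(A)-2A(\omega_j)\big).
\end{aligned}
$$

For the second line, insert in the first maximum whichever of $B,B'$ is larger at $\omega_j$, and insert the other in the second.

Now apply $\mathbb E_{j-1}$. Averaging over $\varepsilon_j$ in the definition of $V_{j-1}$ shows that the right-hand side becomes $2V_{j-1}$. On the left, the first two terms become $W$ and $\mathbb E_{j-1}V_j$. The position $\omega_j$ is independent of $(B,\omega_1,\dots,\omega_{j-1})$, so the third term becomes $\mathbb E_{j-1}\|B\|_\Pi^2\ge t^2$. Therefore

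$$
W+\mathbb E_{j-1}V_j\le2V_{j-1}-t^2 .
$$

Together with (6), this proves (5). ∎

## Appendix C. Proof of Lemma 8

The lemma is a matrix Bernstein bound of the type given by Koltchinskii (2013). We prove it by the method of Ahlswede and Winter (2002), applied to dilations as in Tropp (2012). The only result we quote is the Golden–Thompson inequality: $\operatorname{tr}e^{S+T}\le\operatorname{tr}(e^Se^T)$ for real symmetric matrices $S,T$ (Bhatia, 1997, Section IX.3).

Let $\theta=\tau/8$ and $s=2\theta a$. Since $a\le1+a\log a$, we have $\tau a\le4$, and so $s\le1$. The inequality $y^2\le16e^{-2}e^{y/2}$ for $y\ge0$ gives $\mathbb E[\xi_i^2e^{|\xi_i|/(2a)}|\omega_i]\le6a^2$. By Hölder's inequality,

$$
\mathbb E\big[\xi_i^2e^{\theta|\xi_i|}\big|\omega_i\big]\le\mathbb E[\xi_i^2|\omega_i]^{1-s}\,(6a^2)^s\le6\,e^{(\tau a\log a)/2}\le10. \tag{7}
$$

The symmetric $d\times d$ matrix

$$
H_i=\begin{pmatrix}0&E_i\\E_i^\top&0\end{pmatrix}
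$$

has operator norm one. By H3,

$$
\mathbb EH_i^2=\operatorname{diag}(R_1,\dots,R_{m_1},C_1,\dots,C_{m_2})\preceq\frac\nu m I .
$$

Apply $e^y\le1+y+y^2e^{|y|}/2$ to the eigenvalues of $\theta\xi_iH_i$. The linear term has mean zero, so (7) gives

$$
\mathbb Ee^{\theta\xi_iH_i}\preceq I+\frac{\theta^2}2\,\mathbb E\big[\xi_i^2e^{\theta|\xi_i|}H_i^2\big]\preceq e^{5\theta^2\nu/m}I .
$$

Let $S_j=\theta\sum_{i\le j}\xi_iH_i$. By Golden–Thompson and independence,

$$
\mathbb E\operatorname{tr}e^{S_j}\le e^{5\theta^2\nu/m}\,\mathbb E\operatorname{tr}e^{S_{j-1}}.
$$

We have $\operatorname{tr}e^{S_0}=d$ and $5n\theta^2\nu/m=\frac{10}{64}\log d\le\frac14\log d$. The largest eigenvalue of $S_n$ is $n\theta Z=Z\log(d)/(4\kappa)$. Hence

$$
\mathbb E\,d^{\,Z/(4\kappa)}\le\mathbb E\operatorname{tr}e^{S_n}\le d^{5/4}.
$$

Jensen's inequality gives $\mathbb EZ\le5\kappa$, and Markov's inequality gives $\mathbb P(Z>9\kappa)\le d^{5/4-9/4}=d^{-1}$. ∎
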